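\documentclass[12pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption A}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\numberwithin{equation}{section}

\title[A short proof of the invariance principle for the range]{A short proof of the invariance principle\\ for the capacity and the cardinality\\ of the range of stable random walks}
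\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the almost sure invariance principle of Cygan, Sandri\'c and \v{S}ebek for the capacity ($d/\alpha>5/2$) and the cardinality ($d/\alpha>3/2$) of the range of symmetric $\alpha$-stable random walks in $\bbZ^d$. The error terms are controlled by second moments alone. The proof yields the rate $O(n^{1/2-\delta})$, for some $\delta>0$, in place of $O(\sqrt n)$, and the walk need not admit one-step loops.
\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk $\{S_n\}_{n\ge0}$ in $\bbZ^d$ which starts at the origin and has independent and identically distributed steps $X_n=S_n-S_{n-1}$. Its range at time $n$ is the set
\[
\calR_n=\{S_0,\dots,S_n\}.
\]
We measure the size of this set by its cardinality $|\calR_n|$ and, when the walk is transient, by its capacity. For a finite set $A\subset\bbZ^d$ the latter is given by
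\[
\Capa(A)=\sum_{x\in A}e_A(x),\qquad e_A(x)=\Ind_A(x)\,\bbP(x+S_n\notin A\text{ for all }n\ge1).
\]

Cygan, Sandri\'c and \v{S}ebek \cite{CSS} showed that for a class of stable random walks each of these two quantities, once centered, stays almost surely within $O(\sqrt n)$ of a multiple of a Brownian motion. The purpose of this article is to prove their theorems in a simpler way. We cut time into blocks which are so short that the trivial bound $\Capa(A)\le|A|$ controls everything that happens inside a block. The interaction between blocks is then sorted by dyadic scales. On each scale it is a sum of independent random variables, and Doob's inequality applies.

The fluctuations of $|\calR_n|$ have a long history. Jain and Orey \cite{JO} proved a central limit theorem (CLT) for strongly transient walks, Le Gall \cite{LG} treated planar walks, and Le Gall and Rosen \cite{LGR} treated stable walks. A law of the iterated logarithm is due to Jain and Pruitt \cite{JP}. Almost sure invariance principles were obtained by Hamana \cite{Ham} and by Bass and Kumagai \cite{BK}.

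For the capacity, Asselah, Schapira and Sousi \cite{ASS} proved a CLT for the simple random walk in $d\ge6$, and this was carried over in \cite{CSS19} to stable walks with one-step loops. Dembo and Okada \cite{DO} established laws of the iterated logarithm for the simple random walk. In $d\ge5$ they apply the Skorohod embedding to the capacities of blocks, following \cite{BK}, and \cite{CSS} takes the same route.

Several ideas used below come from earlier work. The repeated halving of the range goes back to \cite{LG}, and to \cite{ASS} for the capacity. The resulting errors were summed scale by scale by Mathieu and Sisto \cite{MS} to prove a CLT, and by Choi \cite{Choi} to prove a law of the iterated logarithm. Both papers deal with almost additive functionals whose errors are bounded in $L^2$. Lemma \ref{LM:max} is a maximal form of that argument, for growing errors and growing blocks. Our treatment of the Skorohod stopping times is the classical one, see Strassen \cite{Str}. Backtracking steps were used to bound the variance from below in \cite{ASS}, and one-step loops in \cite{CSS19}. We replace the path decompositions of these two papers by one covariance estimate.

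\subsection*{Assumptions and main results}
We impose a single condition, which is assumption \textbf{A}1 of \cite{CSS}.

\begin{assumption}
The law of $X_1$ is symmetric. Moreover, for some $\alpha\in(0,2]$ and some function $b$, regularly varying of index $1/\alpha$, the vectors $S_n/b(n)$ converge in distribution to an $\alpha$-stable vector $X_\alpha$ which is non-degenerate, that is, not concentrated on a hyperplane of $\bbR^d$.
\end{assumption}

\begin{theorem}\label{TM:1}
Assume \textbf{A} and $d/\alpha>5/2$. Then $\Var(\Capa(\calR_n))/n\to\sigma^2$ for some $\sigma\in(0,\infty)$. On an extension of the probability space there is a standard Brownian motion $\{B_t\}_{t\ge0}$ such that, for every $0\le\delta<\frac16\min\{\frac d\alpha-\frac52,\frac12\}$,
\[
\sigma^{-1}\bigl(\Capa(\calR_n)-\bbE[\Capa(\calR_n)]\bigr)-B_n=O(n^{1/2-\delta})\quad\text{a.s.}
\]
\end{theorem}

The case $\delta=0$ is \cite[Theorem 1.1]{CSS}, where the walk is also assumed to be aperiodic and to satisfy $\bbP(X_1=0)>0$. Since Theorem \ref{TM:1} implies the CLT, it also answers the question, raised in the introduction of \cite{CSS19}, whether the CLT holds without one-step loops. We have not tried to optimize $\delta$.

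Let us compare the two proofs. In \cite{CSS} the blocks near time $n$ have length about $n/\log n$, so their interaction is small but the fluctuations within a block are large. To control them, that proof bounds moments of all orders of the centered capacity by induction, runs a chaining argument, and expands high moments of sums of stopping times. It also takes from \cite{CSS19} the moments of all orders of the error term, and the existence and positivity of $\sigma$. Our blocks have length about $n^{1/3}$. The induction, the chaining and the moment expansion are then not needed, and there is no case distinction according to $d/\alpha$. We prove every estimate for the random walk that we use, including $\sigma>0$, and we quote only textbook results.

The same argument applies to the cardinality. For $\delta=0$ it gives \cite[Theorem 1.3]{CSS}.

\begin{theorem}\label{TM:2}
Assume \textbf{A} and $d/\alpha>3/2$. Then $\Var(|\calR_n|)/n\to\tilde\sigma^2$ for some $\tilde\sigma\in(0,\infty)$. On an extension of the probability space there is a standard Brownian motion $\{B_t\}_{t\ge0}$ such that, for every $0\le\delta<\frac16\min\{\frac d\alpha-\frac32,\frac12\}$,
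\[
\tilde\sigma^{-1}\bigl(|\calR_n|-\bbE[|\calR_n|]\bigr)-B_n=O(n^{1/2-\delta})\quad\text{a.s.}
\]
\end{theorem}

Taking $\delta>0$, and recalling that $\sup_{t\le n}|B_t-B_{\lfloor t\rfloor}|=O(\log n)$ a.s., we can transfer Khintchine's and Chung's laws from Brownian motion (see \cite{SP}).

\begin{corollary}
Let $Z_n$ denote $\sigma^{-1}(\Capa(\calR_n)-\bbE[\Capa(\calR_n)])$ in the setting of Theorem \ref{TM:1}, or $\tilde\sigma^{-1}(|\calR_n|-\bbE[|\calR_n|])$ in the setting of Theorem \ref{TM:2}. Then, almost surely,
\[
\limsup_{n\to\infty}\frac{\pm Z_n}{\sqrt{n\log\log n}}=\sqrt2
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{\max_{m\le n}|Z_m|}{\sqrt{n/\log\log n}}=\frac{\pi}{\sqrt8}.
\]
\end{corollary}

Note that an error of order $\sqrt n$ would by itself be too large for the second statement, and that the constant printed as $\pi/8$ in the corollaries of \cite{CSS} should read $\pi/\sqrt8$.

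Theorem \ref{TM:1} is proved in Section \ref{Sec:capacity} and Theorem \ref{TM:2} in Section \ref{Sec:cardinality}. The appendix (Section \ref{Appendix}) contains the only consequence of stability that we need, an integrability property of the characteristic function of $X_1$.

\section{The Capacity Process}\label{Sec:capacity}

In this section we assume \textbf{A} and $d/\alpha>5/2$, and we fix
\[
0<\eta<\min\{d/\alpha-5/2,\,1/2\}.
\]
We write $\calC_n=\Capa(\calR_n)$, $\overline Y=Y-\bbE[Y]$ and $\|Y\|_2=\bbE[Y^2]^{1/2}$. The letter $c$ denotes constants which depend only on the walk and on $\eta$. Integrals are taken over the torus $\bbR^d/(2\pi\bbZ)^d$, with Lebesgue measure normalized to have mass one. Set
\begin{equation}\label{psi}
\varphi(\xi)=\bbE[e^{\ii\xi\cdot X_1}]\in[-1,1],\qquad
\psi(\xi)=\sum_{n\ge0}|\varphi(\xi)|^n=\frac1{1-|\varphi(\xi)|}\in[1,\infty].
\end{equation}
By Lemma \ref{LM:psi},
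\[
M=\int\psi(\xi)^{5/2+\eta}\D\xi<\infty .
\]
In particular $\psi$ is integrable, so we may sum the Fourier inversion formula over $n$. This gives the Green function
\begin{equation}\label{Green}
G(x)=\sum_{n\ge0}\bbP(S_n=x)=\int e^{\ii\xi\cdot x}w(\xi)\D\xi,\qquad 0\le w=\frac1{1-\varphi}\le\psi .
\end{equation}
Hence the walk is transient, and the symmetric form $\langle f,g\rangle=\sum_{x,y}f(x)G(x-y)g(y)$ is positive semidefinite on finitely supported real functions.

The first two lemmas collect the facts about capacity that we need. Statements of this kind appear in \cite[Proposition 1.2]{ASS} and \cite[Proposition 2.2 and Lemma 3.2]{CSS19}. We derive them from \eqref{Green} and the classical variational principle for capacity.

\begin{lemma}\label{LM:cap}
For all finite $A,B\subset\bbZ^d$ and all $n\ge0$,
\begin{enumerate}[\rm(i)]
\item $0\le\Capa(A)+\Capa(B)-\Capa(A\cup B)\le2\sum_{x\in A,\,y\in B}G(x-y)$;
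\item $\bbE[\calC_n]\ge n/(2M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decomposing according to the last visit to $A$, we get $\sum_yG(x-y)e_A(y)=1$ for $x\in A$. Thus $\langle f,e_A\rangle=\sum_xf(x)$ for every $f$ supported in $A$, and in particular $\langle e_A,e_A\rangle=\Capa(A)$. For such $f$, the inequality $\langle f-e_A,f-e_A\rangle\ge0$ reads
\begin{equation}\label{variational}
\Capa(A)\ge2\sum_xf(x)-\langle f,f\rangle .
\end{equation}

The first inequality in (i) holds because $e_{A\cup B}\le e_A+e_B$. Applying \eqref{variational} to $A\cup B$ and $f=e_A+e_B$, we obtain $\Capa(A\cup B)\ge\Capa(A)+\Capa(B)-2\langle e_A,e_B\rangle$. The second inequality follows, as $e_A\le\Ind_A$ and $e_B\le\Ind_B$.

For (ii), let $f=\sum_{j=0}^n\Ind_{\{S_j\}}$. By \eqref{Green},
\[
\bbE[\langle f,f\rangle]=\int\sum_{j,k=0}^n\varphi^{|j-k|}\,w\D\xi\le2(n+1)\int\psi w\D\xi\le2(n+1)M.
\]
Now apply \eqref{variational} to $\calR_n$ and $f/(2M)$, and take expectations.
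\end{proof}

\begin{lemma}\label{LM:cross}
Let $\{\widetilde S_n\}_{n\ge0}$ be an independent copy of $\{S_n\}_{n\ge0}$. For all $m\ge0$,
\[
\Big\|\sum_{j,k=0}^mG(S_j-\widetilde S_k)\Big\|_2\le2M(m+1)^{1/2-\eta}.
\]
\end{lemma}

\begin{proof}
Denote the sum by $Y$, and set $L(\xi)=\sum_{j=0}^me^{\ii\xi\cdot S_j}$ and $g=\sum_{j=0}^m|\varphi|^j$. By \eqref{Green} and the independence of the two walks,
\[
\bbE[Y^2]=\iint\bigl|\bbE[L(\xi)L(\zeta)]\bigr|^2w(\xi)w(\zeta)\D\xi\D\zeta .
\]
For $j\le k$ we have $\bbE[e^{\ii\xi\cdot S_j+\ii\zeta\cdot S_k}]=\varphi(\xi+\zeta)^j\varphi(\zeta)^{k-j}$, and symmetrically for $j\ge k$. Therefore $|\bbE[L(\xi)L(\zeta)]|\le g(\xi+\zeta)(g(\xi)+g(\zeta))$, and
\[
\bbE[Y^2]\le4\iint g(\xi+\zeta)^2w(\xi)\,g(\zeta)^2w(\zeta)\D\xi\D\zeta
\le4\Big(\sup_\zeta\int g(\xi+\zeta)^2w(\xi)\D\xi\Big)^2 .
\]
Since $g\le\min\{m+1,\psi\}$, we have $g^2\le(m+1)^{1/2-\eta}\psi^{3/2+\eta}$. It remains to note that
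\begin{equation}\label{Holder}
\int\psi(\xi+\zeta)^{3/2+\eta}w(\xi)\D\xi\le M,
\end{equation}
by $w\le\psi$ and H\"older's inequality.
\end{proof}

We next introduce the decomposition. Time intervals are understood as sets of integers, and we put $\calC(I)=\Capa(\{S_u:u\in I\})$, so that $0\le\calC(I)\le|I|$. An interval is dyadic if it has the form $[a2^j,(a+1)2^j)$ with integers $a,j\ge0$. For a dyadic interval $I$ with left half $I'$ and right half $I''$, define
\begin{gather*}
V_I(n)=\calC(I'\cap[0,n])+\calC(I''\cap[0,n])-\calC(I\cap[0,n]),\\
V_I=\calC(I')+\calC(I'')-\calC(I),\qquad Y_I=2\sum_{u\in I',\,v\in I''}G(S_u-S_v).
\end{gather*}
By translation invariance, $\calC(I)$, $V_I$ and $Y_I$ are functions of the steps $X_u$ with $u-1,u\in I$. Hence their laws depend only on $|I|$, and variables attached to disjoint intervals are independent. Moreover,
\begin{equation}\label{defect}
0\le V_I(n)\le Y_I,\qquad 0\le V_I\le Y_I,\qquad\|Y_I\|_2\le c\,|I|^{1/2-\eta}.
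\end{equation}
The first two bounds are Lemma \ref{LM:cap}(i). The third follows from Lemma \ref{LM:cross} with $m=|I|/2$. Indeed, if $s=\min I''$, then by symmetry $\{S_{s-j}-S_s\}_{j=0}^m$ and $\{S_{s+k}-S_s\}_{k=0}^m$ are independent copies of $\{S_j\}_{j=0}^m$.

Cut $[0,8)$ into singletons and, for each $j\ge1$, cut $[8^j,8^{j+1})$ into dyadic intervals of length $2^j$. We call these intervals \emph{blocks} and list them from left to right as $J_1,J_2,\dots$. Let $m_i=|J_i|$ and $t_r=m_1+\dots+m_r$, and let $r(n)$ be the number of blocks contained in $[0,n]$. Then
\begin{equation}\label{blocks}
\tfrac12(u+1)^{1/3}\le m_i\le(u+1)^{1/3}\quad\text{for }u\in J_i,
\qquad\text{and}\qquad t_{r(n)}=n+O(n^{1/3}).
\end{equation}
The random variables $U_i=\calC(J_i)-\bbE[\calC(J_i)]$ are independent and centered, and $|U_i|\le m_i$. The following maximal inequality is the main step of the proof.

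\begin{lemma}\label{LM:max}
For $k\ge1$, let $\Delta_k=\max_{0\le n<8^k}\bigl|\overline{\calC}_n-\sum_{i=1}^{r(n)}U_i\bigr|$. Then
\[
\|\Delta_k\|_2\le c\,8^{k(1/2-\eta/3)}.
\]
\end{lemma}

\begin{proof}
Halve $[0,8^k)$ repeatedly, stopping whenever a block is reached. For $1\le j\le3k$, let $\calD_j$ be the family of intervals of length $2^j$ which get halved. Adding up the errors made in all the halvings, we obtain for $n<8^k$
\begin{equation}\label{tree}
\calC_n=\sum_{i\ge1}\calC(J_i\cap[0,n])-\sum_{j=1}^{3k}\sum_{I\in\calD_j}V_I(n).
\end{equation}
An interval in $\calD_j$ consists of blocks shorter than $2^j$, so it lies in $[0,8^j)$. Hence
\begin{equation}\label{count}
|\calD_j|\le2^{-j}\,8^{\min\{j,k\}}.
\end{equation}

We center both sides of \eqref{tree}. At most one block meets $[0,n]$ without being contained in it, and its length is less than $2^k$. So the first sum, once centered, differs from $\sum_{i\le r(n)}U_i$ by at most $2^k$.

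Now fix $j$, and list $\calD_j$ from left to right as $I_1,\dots,I_N$. We have $V_I(n)=V_I$ if $I\subseteq[0,n]$, and $V_I(n)=0$ if $I$ does not meet $[0,n]$. At most one $I\in\calD_j$ is of neither kind. Thus \eqref{defect} gives
\[
\max_{n<8^k}\Big|\sum_{I\in\calD_j}\overline{V_I(n)}\Big|
\le\max_{q\le N}\Big|\sum_{l=1}^q\overline V_{I_l}\Big|+\max_{l\le N}\bigl(Y_{I_l}+\bbE[Y_{I_l}]\bigr).
\]
Each term on the right has $L^2$-norm at most $2\sqrt N\,\|Y_{I_1}\|_2$. For the first this is Doob's inequality, since the $\overline V_{I_l}$ are independent and centered. For the second we bound the square of the maximum by the sum of the squares. By \eqref{defect} and \eqref{count} we conclude that
\[
\|\Delta_k\|_2\le2^k+c\sum_{j=1}^{3k}2^{-j\eta}\,8^{\min\{j,k\}/2}.
\]
The summands increase geometrically up to $j=k$ and decrease geometrically afterwards. The sum is therefore at most $c\,2^{-k\eta}8^{k/2}=c\,8^{k(1/2-\eta/3)}$. This also dominates $2^k=8^{k/3}$, because $\eta<1/2$.
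\end{proof}

\begin{lemma}\label{LM:var}
There is $\sigma\in(0,\infty)$ such that $\Var(\calC_n)/n\to\sigma^2$ and, for all $i,r\ge1$,
\begin{equation}\label{var}
\bbE[U_i^2]\le c\,m_i,\qquad\Big|\sum_{i=1}^r\bbE[U_i^2]-\sigma^2t_r\Big|\le c\,t_r^{1-\eta/3}.
\end{equation}
\end{lemma}

\begin{proof}
We obtain the limit by doubling, as in the appendix of \cite{CSS}. Let $v_j\ge0$ be given by $v_j^2=2^{-j}\Var(\calC([0,2^j)))$. For $I=[0,2^j)$ with $j\ge1$ we have $\calC(I)=\calC(I')+\calC(I'')-V_I$, and the first two terms are independent and identically distributed. By the triangle inequality and \eqref{defect},
\[
|v_j-v_{j-1}|\le2^{-j/2}\|\overline V_I\|_2\le c\,2^{-j\eta}.
\]
So $v_j$ converges to some $\sigma\in[0,\infty)$, and $|v_j^2-\sigma^2|\le c\,2^{-j\eta}$. In view of \eqref{blocks},
\[
\bigl|\bbE[U_i^2]-\sigma^2m_i\bigr|\le c\,m_i^{1-\eta}\le c\sum_{u\in J_i}(u+1)^{-\eta/3},
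\]
and \eqref{var} follows. By Lemma \ref{LM:max}, $\|\overline\calC_n-\sum_{i\le r(n)}U_i\|_2=o(\sqrt n)$. Together with \eqref{var} and \eqref{blocks}, this shows that $\Var(\calC_n)/n\to\sigma^2$.

It remains to prove that $\sigma>0$. Let $\mu_n=\bbE[\calC_n]$ and fix an even integer $\ell>4M$. There are infinitely many multiples $n=s\ell$ of $\ell$ for which
\begin{equation}\label{gain}
\mu_n-\mu_{n-\ell}\ge2,
\end{equation}
since otherwise $\mu_{s\ell}\le2s+O(1)$, contrary to Lemma \ref{LM:cap}(ii). Take such an $n$, and fix $x$ with $\bbP(X_1=x)>0$. For $1\le i\le s$ consider the event
\[
E_i=\bigl\{(X_{(i-1)\ell+1},\dots,X_{i\ell})=(x,-x,\dots,x,-x)\bigr\}.
\]
These events are independent and have probability $p=\bbP(X_1=x)^\ell>0$.

Let $\calR'$ be the range of the walk obtained by deleting from $X_1,\dots,X_n$ the $\ell$ steps that appear in $E_i$. It is independent of $E_i$ and has the law of $\calR_{n-\ell}$. On $E_i$ we have $\calR_n=\calR'\cup\{S_{(i-1)\ell}+x\}$, and hence $\calC_n\le\Capa(\calR')+1$ by Lemma \ref{LM:cap}(i). Therefore \eqref{gain} yields
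\[
\bbE[\calC_n\mid E_i]\le\mu_{n-\ell}+1\le\mu_n-1 .
\]
For $H=\sum_{i=1}^s\Ind_{E_i}$ we thus have $\Cov(\calC_n,H)\le-sp$, while $\Var(H)\le sp$. By the Cauchy--Schwarz inequality, $\Var(\calC_n)\ge sp=pn/\ell$. This holds for infinitely many $n$, so $\sigma^2\ge p/\ell>0$.
\end{proof}

We use the Skorohod embedding in the following form. Let $U_1,U_2,\dots$ be independent, centered and bounded random variables. On an extension of the probability space there are a standard Brownian motion $\{W_t\}_{t\ge0}$ and independent random variables $\tau_i\ge0$ such that, with $T_r=\tau_1+\dots+\tau_r$,
\begin{equation}\label{Skorohod}
\sum_{i=1}^rU_i=W_{T_r}\ \text{ a.s.},\qquad\bbE[\tau_i]=\bbE[U_i^2],\qquad\bbE[\tau_i^2]\le4\,\bbE[U_i^4].
\end{equation}
This is \cite[Theorem 37.6]{Bil}, applied successively by means of the strong Markov property. The transfer theorem \cite[Theorem 6.10]{Kal} places $W$ and the $\tau_i$ on an extension of the given space.

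\begin{proof}[Proof of Theorem \ref{TM:1}]
The statement on the variance is contained in Lemma \ref{LM:var}. By Lemma \ref{LM:max}, the series $\sum_k8^{-k(1/2-\eta/6)}\Delta_k$ has finite expectation, so its terms are almost surely bounded. Choosing $k$ with $8^{k-1}\le n<8^k$ and applying \eqref{Skorohod}, we obtain
\begin{equation}\label{step1}
\overline\calC_n=W_{T_{r(n)}}+O(n^{1/2-\eta/6})\quad\text{a.s.}
\end{equation}

Set $\gamma=1-\eta/3$ and note that $\gamma>5/6$. From $|U_i|\le m_i$, \eqref{var} and \eqref{Skorohod} we get $\Var(\tau_i)\le4m_i^2\,\bbE[U_i^2]\le c\,m_i^3$. As $t_i\ge u+1$ for $u\in J_i$, \eqref{blocks} gives
\[
\sum_{i\ge1}\frac{\Var(\tau_i)}{t_i^{2\gamma}}\le c\sum_{u\ge0}(u+1)^{2/3-2\gamma}<\infty .
\]
By Kolmogorov's criterion for the strong law of large numbers, $T_r-\bbE[T_r]=o(t_r^\gamma)$ a.s. Combining this with \eqref{var} and \eqref{blocks}, we arrive at
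\begin{equation}\label{step2}
T_{r(n)}=\sigma^2n+O(n^\gamma)\quad\text{a.s.}
\end{equation}

The maximal inequality for Brownian motion gives, for large $n$,
\[
\bbP\Big(\sup_{|t-\sigma^2n|\le n^\gamma\log n}|W_t-W_{\sigma^2n}|>n^{\gamma/2}(\log n)^2\Big)\le4e^{-(\log n)^3/2},
\]
which is summable. By the Borel--Cantelli lemma, \eqref{step1} and \eqref{step2},
\[
\overline\calC_n-W_{\sigma^2n}=O\bigl(n^{1/2-\eta/6}(\log n)^2\bigr)\quad\text{a.s.}
\]
The process $B_t=\sigma^{-1}W_{\sigma^2t}$ is a standard Brownian motion. Neither $\sigma$ nor the construction of $W$ depends on $\eta$. For $\delta$ as in the theorem we may therefore take $\eta>6\delta$, and the claim follows.
\end{proof}

\section{The Cardinality Process}\label{Sec:cardinality}

Apart from Lemmas \ref{LM:cap} and \ref{LM:cross}, the previous section used only two properties of the capacity: it is translation invariant, and $0\le\Capa(A)\le|A|$. The cardinality has both, so it is enough to check the two lemmas.

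\begin{proof}[Proof of Theorem \ref{TM:2}]
Fix $0<\eta<\min\{d/\alpha-3/2,1/2\}$ and put $M=\int\psi^{3/2+\eta}\D\xi$, which is finite by Lemma \ref{LM:psi}. Throughout Section \ref{Sec:capacity}, replace $\Capa(A)$ by $|A|$, the kernel $G$ by $\Ind_{\{0\}}$, and $w$ by $1$. The representation $G(x)=\int e^{\ii\xi\cdot x}w(\xi)\D\xi$ remains true.

Lemma \ref{LM:cap}(i) now states that $0\le|A\cap B|\le2|A\cap B|$. Inequality \eqref{variational} becomes $|A|\ge\sum_{x\in A}(2f(x)-f(x)^2)$, which is clear. Since $\int\psi w\D\xi=\int\psi\D\xi\le M$, the proof of Lemma \ref{LM:cap}(ii) goes through. So does the proof of Lemma \ref{LM:cross}, in which \eqref{Holder} is now an equality. Lemmas \ref{LM:max} and \ref{LM:var} and the proof of Theorem \ref{TM:1} then apply word for word.
\end{proof}

\section{Appendix: Integrability of the Characteristic Function}\label{Appendix}

The following estimate for the function $\psi$ from \eqref{psi} is standard. We include the proof, which requires no aperiodicity.

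\begin{lemma}\label{LM:psi}
Assume \textbf{A}. Then $\int\psi(\xi)^\rho\D\xi<\infty$ for all $0<\rho<d/\alpha$.
\end{lemma}

\begin{proof}
Choose $\beta>\alpha$ with $\beta\rho<d$. By \textbf{A}, $|\varphi(u/b(n))|^n\to|\bbE[e^{\ii u\cdot X_\alpha}]|$ uniformly on the annulus $1\le|u|\le2$. The limit is continuous. It is smaller than $1$ on the annulus, because $u\cdot X_\alpha$ is a non-constant stable random variable for $u\ne0$. Hence there are $\varepsilon>0$ and $n_0$ such that
\[
\varepsilon\le1-|\varphi(\xi)|^n\le n\,(1-|\varphi(\xi)|)\qquad\text{whenever }n\ge n_0\text{ and }1\le b(n)|\xi|\le2 .
\]
By regular variation, we may also assume that $b(n+1)\le2b(n)$ and $n\le b(n)^\beta$ for $n\ge n_0$. Given $0<|\xi|<1/b(n_0)$, let $n$ be the first integer after $n_0$ with $b(n)|\xi|\ge1$. Then $b(n)|\xi|\le2$, and so
\[
\psi(\xi)\le n/\varepsilon\le\varepsilon^{-1}(2/|\xi|)^\beta .
\]
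Thus $\psi^\rho$ is integrable near the origin.

Let $\xi_0$ be any point of the torus. If $|\varphi(\xi_0)|<1$, then $\psi$ is bounded near $\xi_0$. If $|\varphi(\xi_0)|=1$, then $e^{\ii\xi_0\cdot X_1}$ is almost surely constant, whence $\psi(\xi_0+\xi)=\psi(\xi)$ for all $\xi$. In both cases $\psi^\rho$ is integrable near $\xi_0$, and the result follows by compactness.
\end{proof}

\end{document}
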